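# A short proof of the Metcalfe–Sogge theorem on quasilinear waves outside trapping obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metcalfe and Sogge proved small-data global existence for multiple-speed quasilinear wave systems with a null condition, outside any obstacle in $\mathbb R^3$ whose local energy decays exponentially with a loss of derivatives. We give a short proof. The only bootstrap quantity is a weighted supremum of the nonlinearity. The null condition gives more decay than is needed at low order, a crude energy estimate gives polynomial growth at high order, and one interpolation between the two recovers all lost derivatives. Apart from local existence, only textbook facts are quoted.

## 1. Introduction

### The theorem

Let $\mathcal K\subset\{|x|<1\}\subset\mathbb R^3$ be a nonempty compact obstacle with smooth boundary, not necessarily connected. Write $r=|x|$, $\langle s\rangle=1+|s|$, and $\partial=(\partial_0,\dots,\partial_3)=(\partial_t,\nabla)$. Let $\mathcal E$ be the closure of $\mathbb R^3\setminus\mathcal K$, and let $\mathcal E_R=\mathcal E\cap\{r\le R\}$.

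Fix positive speeds $c_1,\dots,c_D$, not necessarily distinct. Put $\Box_c=\partial_t^2-c^2\Delta$ and $\Box=\operatorname{diag}(\Box_{c_1},\dots,\Box_{c_D})$. We consider

$$
\Box u=Q,\qquad u|_{\partial\mathcal K}=0,\qquad (u,\partial_tu)|_{t=0}=(f,g). \tag{1}
$$

Here $u=(u^1,\dots,u^D)$ and, summing over repeated indices,

$$
Q^I=A^{I,jk}_{JK}\,\partial_ju^J\partial_ku^K+B^{IJ,jk}_{K,l}\,\partial_lu^K\,\partial_j\partial_ku^J .
$$

The coefficients are real constants. They satisfy the symmetry condition

$$
B^{IJ,jk}_{K,l}=B^{JI,jk}_{K,l}=B^{IJ,kj}_{K,l} \tag{S}
$$

and the null condition: for all $I,J,K$ with $c_J=c_K$,

$$
A^{I,jk}_{JK}\xi_j\xi_k=B^{IJ,jk}_{K,l}\xi_j\xi_k\xi_l=0
\quad\text{whenever }\ \xi_0^2=c_J^2(\xi_1^2+\xi_2^2+\xi_3^2). \tag{N}
$$

The assumption on the obstacle is that, for some $a>1$,

$$
\|\partial w(t)\|_{L^2(\mathcal E_4)}\le C\langle t\rangle^{-a}\,\|\partial w(0)\|_{H^1(\mathcal E)} \tag{D}
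$$

for all smooth solutions of $\Box_1w=0$, $w|_{\partial\mathcal K}=0$, with Cauchy data supported in $\mathcal E_4$.

Smooth data are called *compatible* if all the derivatives $\partial_t^pu(0,\cdot)$, $p\ge0$, computed formally from (1), vanish on $\partial\mathcal K$.

**Theorem.** *Assume (S), (N) and (D). There is $\varepsilon_0>0$ with the following property. If $f,g\in C^\infty(\mathcal E)$ are compatible, $0<\varepsilon\le\varepsilon_0$, and*

$$
|\nabla^jf|\le\varepsilon\langle r\rangle^{-a-j}\quad(j\le89),\qquad
|\nabla^jg|\le\varepsilon\langle r\rangle^{-a-1-j}\quad(j\le88), \tag{2}
$$

*then (1) has a unique solution $u\in C^\infty([0,\infty)\times\mathcal E)$. It satisfies*

$$|\partial u^I|\le C\varepsilon\langle r\rangle^{-1}\langle r-c_It\rangle^{-1}.$$

This contains Theorem 1.1 of Metcalfe and Sogge [MS]. They assume (S), the same null condition on $B$, a stronger one on $A$, and (D) with an exponential rate. Their smallness condition is

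$$
\sum_{|\beta|\le N}\|\langle r\rangle^{|\beta|}\nabla^\beta f\|_{L^2}
+\sum_{|\beta|\le N-1}\|\langle r\rangle^{1+|\beta|}\nabla^\beta g\|_{L^2}\le\varepsilon
$$

for some $N$, which is $101$ in their proof. For $N\ge91$, Sobolev's inequality on $\mathcal E_2$ and on rescaled dyadic shells turns this into (2), with $a=3/2$ and with $C\varepsilon$ in place of $\varepsilon$.

Exponential decay in (D) is known for nontrapping obstacles and for certain unions of convex bodies with hyperbolic trapped rays; see [I] and the references in [MS].

### Earlier proofs

Keel, Smith and Sogge [KSS] treated star-shaped obstacles and a single speed. The proof in [MS] uses up to three powers of the scaling field $t\partial_t+r\partial_r$, weighted space-time $L^2$ estimates, an $L^1$–$L^\infty$ estimate, Klainerman–Sideris inequalities, and nested inductions on the number of vector fields. Metcalfe, Nakamura and Sogge [MNS] extended it to more general nonlinearities.

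The simplest later proofs that I know of are the following two.

* Katayama and Kubo [KK1] removed the scaling field and the space-time $L^2$ estimates. They quote weighted pointwise estimates for free waves and their derivatives, due to Asakura, Kubota–Yokoyama and Katayama–Yokoyama, and transfer these to the exterior domain. They then close the argument through several successive energy and pointwise estimates. Their theorem is stated for compactly supported data.
* Lindblad, Nakamura and Sogge [LNS] keep the scaling field. They combine two kinds of weighted space-time $L^2$ estimate with Klainerman–Sobolev type inequalities of Sideris, Tu and Hidano.

Both papers, like [MNS], need the null condition only when $c_I=c_J=c_K$. That extension of [MS] is not treated here. The simplified arguments of [MS2] and [FM] concern star-shaped obstacles and the whole space, respectively.

### What is new

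The contribution is the way the nonlinear argument is closed. We use one weight $\mu(t,r)$, defined in §2, and make one bootstrap assumption:

$$\langle r\rangle|Q|_{50}\le\varepsilon\mu^{-a},\qquad 1<a\le 7/6 .$$

The subscript counts translations and rotations. A linear estimate turns this assumption into decay for $|\partial u|_{44}$. The null condition and the ordinary energy inequality then give, respectively,

$$
\langle r\rangle|Q|_{43}\le C\varepsilon^2\mu^{-3/2}
\qquad\text{and}\qquad
\langle r\rangle|Q|_{85}\le C\varepsilon^2\mu^{1/2}.
$$

Interpolation gives $\langle r\rangle|Q|_{50}\le C\varepsilon^2\mu^{-7/6}$, which improves the assumption.

This removes three parts of the earlier proofs.

1. **There is no hierarchy of estimates.** The earlier proofs work to show that the vector-field energies grow slowly despite the boundary terms. Here they may grow like $t^{3/2}$, so the terms produced by the boundary are simply integrated in time. The nonlinear energy estimate is made at one order, and it uses neither (D) nor (N).
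2. **The null condition is used once, pointwise and at low order.** We interpolate $Q$ rather than $u$, so derivatives tangent to the light cones need no estimate at higher order.
3. **No dispersive estimate is imported.** The surplus decay means that a non-sharp linear estimate suffices. We prove it in full from one line-integral bound for $\mu$.

The proof also shows that the decay rate $\langle t\rangle^{-1-\delta}$ suffices in (D), as was suggested in [MS, §1].

The individual tools are known. The vector fields and the weighted Sobolev inequality are Klainerman's [K2]. Radial majorants in Kirchhoff's formula go back to John [J], and Lemma 3 is a variant of estimates in [A, KY]. The cutoff argument is that of Shibata and Tsutsumi [ST]. Integration along radial characteristics in place of the scaling field is taken from Katayama and Kubo [KK1, KK2]; we use it for transversal as well as tangential derivatives. Interpolating between a growing high norm and a decaying low norm is familiar from Nash–Moser arguments such as [K1].

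## 2. Preliminaries

Conditions (D) and (2) become weaker as $a$ decreases, so **we assume $1<a\le7/6$**. We work on a time interval $[0,T]$. The constants in $\lesssim$ and $\approx$ never depend on $T$, on $\varepsilon$, or on the size of supports.

A function is *admissible* if it is smooth on $[0,T]\times\mathcal E$ and vanishes on $\partial\mathcal K$ and for large $r$. Fix a smooth function $\chi(x)$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Put $\omega=x/r$, taking any unit vector at $x=0$.

Let $Z$ denote any of the fields $\partial_0,\dots,\partial_3$ and $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. Let $Z^\alpha$ be a product of $|\alpha|$ of them, in any order. Define

$$
|h|_j=\sum_{|\alpha|\le j}|Z^\alpha h|,\qquad
\|h\|_{j,R}=\sum_{|\beta|\le j}\|\partial^\beta h(t,\cdot)\|_{L^2(\mathcal E_R)} .
$$

The second quantity involves translations only, including $\partial_t$. We write $\|h\|_j$ when $R=\infty$, and $\|h\|=\|h\|_0$.

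Each $Z$ commutes with $\Box_c$, and $[Z,\partial_j]$ is a constant linear combination of translations. Hence $|\partial h|_j\approx\sum_{|\alpha|\le j}|\partial Z^\alpha h|$. For $r\le 2$ we have $|h|_j\approx\sum_{|\beta|\le j}|\partial^\beta h|$.

### Standard facts

**Local existence.** There is $\delta>0$ for which the following holds under (S). Smooth, compatible, compactly supported data with $|\partial u(0)|\le\delta$ give an admissible solution of (1) on some time interval. A solution that is admissible on every $[0,T]\subset[0,T_*)$, with $T_*<\infty$, extends past $T_*$ provided that $|\partial u|+|\partial^2u|\le\delta$ throughout and $\|\partial u\|_{88}$ stays bounded.

See [KSS, Theorem 9.4 and Lemma 9.6]. The proof there is written for one speed, but it rests on energy estimates that hold for systems satisfying (S). The same input is used in [MS]. We also use solvability and finite propagation speed for the linear wave equation.

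**Energy inequality.** Let $P=\Box-\gamma^{jk}\partial_j\partial_k$, where $\gamma^{jk}=\gamma^{kj}$ are smooth symmetric $D\times D$ matrices that are uniformly small. Writing $P=G^{jk}\partial_j\partial_k$, we have

$$
2\partial_t\phi\cdot P\phi
=2\partial_j(\partial_t\phi\cdot G^{jk}\partial_k\phi)
-\partial_t(\partial_j\phi\cdot G^{jk}\partial_k\phi)
+O(|\partial\gamma||\partial\phi|^2). \tag{3}
$$

The total quantity under $\partial_t$ on the right is comparable to $|\partial\phi|^2$. For admissible $\phi$ there is no flux through $\partial\mathcal K$, since $\partial_t\phi=0$ there. Thus

$$
\|\partial\phi(t)\|\lesssim\|\partial\phi(0)\|+\int_0^t\big(\|P\phi\|+\|\partial\gamma\|_{L^\infty}\|\partial\phi\|\big)\,ds. \tag{4}
$$

**Elliptic regularity.** Admissible functions satisfy Poincaré's inequality $\|\phi\|_{0,2}\lesssim\|\nabla\phi\|_{0,2}$. For fixed $1<R<R'$, or for $R=R'=\infty$, they also satisfy

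$$\|\nabla\phi\|_{H^{s+1}(\mathcal E_R)}\lesssim\|\Delta\phi\|_{H^s(\mathcal E_{R'})}+\|\nabla\phi\|_{L^2(\mathcal E_{R'})}.$$

Apply this to $\partial_t^p\phi$, substitute $c^2\Delta=\partial_t^2-\Box_c$, and induct on the number of spatial derivatives. For $(R,R')=(2,4)$ or $(\infty,\infty)$, the result is

$$
\|\partial\phi\|_{j,R}\lesssim\sum_{p\le j}\|\partial\partial_t^p\phi\|_{0,R'}+\|\Box_c\phi\|_{j-1,R'}. \tag{5}
$$

**Sobolev embedding and interpolation.** On a compact three-dimensional domain or manifold with smooth boundary, $H^2\subset L^\infty$. On the product of such a set with a unit interval, the Landau–Kolmogorov inequality holds:

$$\|h\|_{C^m}\lesssim\|h\|_{C^k}^{1-\theta}\|h\|_{C^n}^\theta,\qquad m=(1-\theta)k+\theta n,\quad 0<\theta<1.$$

We use these in the following form. Let $\Sigma_0=\mathcal E_1$, and let $\Sigma_n=\{n\le r\le n+1\}$ for $n\ge1$.

**Lemma 1.** *For smooth $h$,*

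$$
\langle r\rangle\,|h(t,x)|_j\lesssim\big\|\,|h(t,\cdot)|_{j+2}\big\|. \tag{6}
$$

*On each cell $\mathcal C=[t-1,t]\times\Sigma_n$, uniformly in $t$ and $n$,*

$$
\sup_{\mathcal C}|h|_{50}\lesssim\Big(\sup_{\mathcal C}|h|_{43}\Big)^{5/6}\Big(\sup_{\mathcal C}|h|_{85}\Big)^{1/6}. \tag{7}
$$

*Proof.* Note that $50=\frac56\cdot43+\frac16\cdot85$. On $\Sigma_0$, both claims are the inequalities just quoted.

For $r\ge1$ we have $\partial_r=\omega_i\partial_i$ and $\partial_i=\omega_i\partial_r+r^{-1}\omega_j\Omega_{ji}$. Polynomials in $\omega$ and $1/r$ are bounded there, and all these fields preserve this class of coefficients. Hence

$$|h|_j\approx\sum_{p+q+|\beta|\le j}|\partial_t^p\partial_r^q\Omega^\beta h|\qquad(r\ge1).$$

The rotations span every tangent plane of $S^2$. So $\sup_{\mathcal C}|h|_j$ is uniformly equivalent to the ordinary $C^j$ norm in the variables $(t,r,\omega)$. In these variables all cells with $n\ge1$ are translates of $[0,1]^2\times S^2$, which gives (7).

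For (6), apply Sobolev's inequality to $Z^\alpha h$ on $[n,n+1]\times S^2$ and use $dx=r^2\,dr\,d\omega$. ∎

### The weight

Let $\mathcal L$ be the set of linear forms $t$, $r$ and $r\pm c_It$, $1\le I\le D$, on the $(t,r)$-plane. Any two distinct members of $\mathcal L$ are linearly independent. Define

$$
\mu(t,r)=\min_{\ell,\ell'\in\mathcal L,\ \ell\ne\ell'}\langle\ell\rangle\langle\ell'\rangle .
$$

Then $\langle t\rangle+\langle r\rangle\lesssim\mu\le\langle t\rangle\langle r\rangle$. In particular, $\mu\approx\langle t\rangle$ for $r\le2$, and $\mu\approx\langle r\rangle$ for $t\le1$. On each cell, $\mu$ varies by at most a fixed factor.

For three distinct forms in $\mathcal L$, multiplying the inequalities for the three pairs gives

$$
\langle\ell\rangle\langle\ell'\rangle\langle\ell''\rangle\ge\mu^{3/2}. \tag{8}
$$

**Lemma 2.** *Let $b>1$ and $\ell_0\in\mathcal L$. The integral of $\mu^{-b}$ along the line $\ell_0=\lambda$ is $\lesssim\langle\lambda\rangle^{-b}$.*

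*Proof.* Bound $\mu^{-b}$ by $\sum_{\ell\ne\ell'}\langle\ell\rangle^{-b}\langle\ell'\rangle^{-b}$. Each $\ell\ne\ell_0$ has a fixed nonzero slope along the line, so $\langle\ell\rangle^{-b}$ has integral $O(1)$. This handles the terms that contain $\ell_0$.

In any other term, $\ell_0$ is a linear combination of $\ell$ and $\ell'$, so $\max(\langle\ell\rangle,\langle\ell'\rangle)\gtrsim\langle\lambda\rangle$. The term is therefore $\lesssim\langle\lambda\rangle^{-b}\big(\langle\ell\rangle^{-b}+\langle\ell'\rangle^{-b}\big)$, and the same bound follows. ∎

## 3. The linear estimate

For a speed $c$, let $\bar\partial_c=(\partial_t+c\partial_r,\ \nabla-\omega\partial_r)$. These are the derivatives tangent to the outgoing cones of speed $c$.

**Proposition.** *Let $c\in\{c_1,\dots,c_D\}$. Let $\phi$ be an admissible scalar function with*

$$
|\phi|_{50}+\langle r\rangle|\partial\phi|_{50}\le\langle r\rangle^{-a}\ \text{ at }t=0,
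\qquad
\langle r\rangle|\Box_c\phi|_{50}\le\mu^{-a}\ \text{ on }[0,T]\times\mathcal E.
$$

*Then, for $|\alpha|\le44$,*

$$
|\partial Z^\alpha\phi|\lesssim\frac1{\langle r\rangle\langle r-ct\rangle},\qquad
|\bar\partial_cZ^\alpha\phi|\lesssim\frac1{\langle r\rangle\langle r+ct\rangle}.
$$

Taking $ct$ as the time variable replaces the speeds by $c_I/c$ and changes all weights and norms by bounded factors. So in this section we assume $c=1$, and thus $r\pm t\in\mathcal L$. We first treat waves in free space, and then sources near the obstacle.

**Lemma 3.** *Let $v$ be smooth on $[0,T]\times\mathbb R^3$. Suppose that $|v|+\langle r\rangle|\partial v|\le\langle r\rangle^{-a}$ at $t=0$, and that $\langle r\rangle|\Box_1v|\le\mu^{-a}$. Then*

$$|v|\lesssim\langle r+t\rangle^{-1}\langle r-t\rangle^{1-a}.$$

*Proof.* By continuity we may assume $r,t>0$. The mean of a radial function $h(|y|)$ over the sphere $|y-x|=\sigma$ is

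$$\frac1{2r\sigma}\int_{|r-\sigma|}^{r+\sigma}\rho\,h(\rho)\,d\rho.$$

Kirchhoff's formula and Duhamel's principle therefore give

$$
|v(t,x)|\lesssim\frac1r\int_{|r-t|}^{r+t}\Big(1+\frac\lambda t\Big)\langle\lambda\rangle^{-a}\,d\lambda
+\frac1r\int_0^t\!\int_{|r-(t-s)|}^{r+t-s}\mu(s,\rho)^{-a}\,d\rho\,ds .
$$

In the double integral, $\lambda=s+\rho$ lies in $[\,|r-t|,r+t\,]$. Integrating first along the lines $s+\rho=\lambda$ and using Lemma 2, we see that the second term is bounded by a multiple of the first.

On this interval, $r^{-1}(1+\lambda/t)\le 3/\min(r,t)$, and the interval has length $2\min(r,t)$. So $|v(t,x)|$ is bounded by a multiple of the average of $\langle\lambda\rangle^{-a}$ over the interval.

That average is at most $\langle r-t\rangle^{-a}$, which suffices when $\langle r+t\rangle\le2\langle r-t\rangle$. Otherwise the length of the interval is at least $\frac12\langle r+t\rangle$, and the integral of $\langle\lambda\rangle^{-a}$ over it is $\lesssim\langle r-t\rangle^{1-a}$. ∎

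The next lemma is the only place where (D) is used.

**Lemma 4.** *Let $w$ be admissible, with its Cauchy data and $\Box_1w$ supported in $r\le2$. Suppose that $|w|_{50}\le1$ at $t=0$, and that $|\Box_1w|_{49}\le\langle t\rangle^{-a}$. Then $|w|_{47}\lesssim\langle t\rangle^{-a}$ for $r\le2$.*

*Proof.* Choose $\eta\in C_c^\infty((-1,1))$ with $\sum_{i\in\mathbb Z}\eta(t-i)=1$. For $i\ge1$, let $w_i$ solve the Dirichlet problem

$$\Box_1w_i=\eta(t-i)\,\Box_1w$$

with zero data. Its source vanishes near $t=0$, so $w_i$ is smooth. The function $w_0=w-\sum_{i\ge1}w_i$ satisfies the same equation with $i=0$, and it equals $w$ near $t=0$.

Apply the energy inequality (4), with $\gamma=0$, to $\partial_t^pw_i$ for $p\le49$, and then use (5). This gives

$$\|\partial w_i(t)\|_{49}\lesssim\langle i\rangle^{-a}\qquad(0\le t\le T).$$

Each $w_i$ vanishes for $t\le i-1$ and solves the homogeneous equation for $t\ge i+1$. By finite propagation speed, its data at time $i+1$ are supported in $r\le4$. Hence

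$$\|\partial\partial_t^pw_i(t)\|_{0,4}\lesssim\langle t-i\rangle^{-a}\langle i\rangle^{-a}\qquad(p\le48).$$

For $t\ge i+1$ this is (D) applied to $\partial_t^pw_i$ from time $i+1$. For $|t-i|\le1$ it follows from the energy bound.

Since $a>1$, the sum of the right side over $i$ is $\lesssim\langle t\rangle^{-a}$. Now (5) and Poincaré's inequality give $\|w\|_{49,2}\lesssim\langle t\rangle^{-a}$. Sobolev's inequality finishes the proof. ∎

*Proof of the Proposition.*

**Decay near the obstacle.** Let $v$ solve $\Box_1v=\chi\Box_1\phi$ on $[0,T]\times\mathbb R^3$, with the Cauchy data of $\chi\phi$. The derivatives of $v$ at $t=0$ are determined by the equation. They agree with those of $\phi$ for $r>2$, and those of order at most $51$ are bounded for $r\le2$. So Lemma 3 applies, up to a constant factor, to $Z^\alpha v$ for $|\alpha|\le50$. It gives $|v|_{50}\lesssim\langle t\rangle^{-a}$ for $r\le2$.

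The function $w=\phi-\chi v$ is admissible, has data supported in $r\le2$, and satisfies

$$\Box_1w=(1-\chi^2)\Box_1\phi-[\Box_1,\chi]v .$$

The commutator is a first-order operator supported in $1\le r\le2$. Thus Lemma 4 applies to a constant multiple of $w$, and we obtain

$$|\phi|_{47}\lesssim\langle t\rangle^{-a}\qquad(r\le2).$$

**Decay everywhere.** By this bound, $\Box_1(\chi\phi)=\chi\Box_1\phi+[\Box_1,\chi]\phi$ satisfies $\langle r\rangle|\Box_1(\chi\phi)|_{46}\lesssim\mu^{-a}$. Apply Lemma 3 to $Z^\alpha(\chi\phi)$ for $|\alpha|\le46$. Together with the bound for $r\le2$, this yields

$$
|\phi|_{46}\lesssim\langle r+t\rangle^{-1}\langle r-t\rangle^{1-a}\qquad\text{on }[0,T]\times\mathcal E. \tag{9}
$$

**Derivatives.** For $r\le1$, (9) already implies the Proposition. Let $r\ge1$ and $\psi=Z^\alpha\phi$, with $|\alpha|\le44$. In polar coordinates,

$$(\partial_t^2-\partial_r^2)(r\psi)=r\,\Box_1\psi+\frac1r\sum_{i<j}\Omega_{ij}^2\psi .$$

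Put $b=(a+1)/2$, so that $1<b<a$. By the definition of $\mu$ and by (8),

$$
\langle r\rangle\langle r+t\rangle\langle r-t\rangle^{a-1}
=\big(\langle r\rangle\langle r+t\rangle\big)^{2-a}\big(\langle r\rangle\langle r+t\rangle\langle r-t\rangle\big)^{a-1}\ge\mu^{b}.
$$

The hypothesis on $\Box_1\phi$ and (9) therefore give

$$|(\partial_t\mp\partial_r)(\partial_t\pm\partial_r)(r\psi)|\lesssim\mu^{-b}.$$

Fix $\omega$, and follow the line $r\pm t=\lambda$ backward in time until it meets $t=0$ or $r=1$. At that endpoint, $|(\partial_t\pm\partial_r)(r\psi)|\lesssim\langle\lambda\rangle^{-a}$. In the first case this follows from the hypothesis on the data, and in the second from (9). Integrating along the line and using Lemma 2, we get

$$|(\partial_t\pm\partial_r)(r\psi)|\lesssim\langle r\pm t\rangle^{-b}.$$

Also $|\psi|+|\Omega\psi|\lesssim\langle r+t\rangle^{-1}$ by (9). Hence

$$
r|(\partial_t\pm\partial_r)\psi|\lesssim\langle r\pm t\rangle^{-1},\qquad
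r|(\nabla-\omega\partial_r)\psi|\lesssim|\Omega\psi|\lesssim\langle r+t\rangle^{-1}.
$$

These imply both asserted bounds. ∎

## 4. Proof of the Theorem

Until Step 6 we assume that $f$ and $g$ have compact support. Let $u$ be an admissible solution on $[0,T]$. Put

$$\gamma^{jk}=\big(B^{IJ,jk}_{K,l}\partial_lu^K\big)_{I,J},\qquad P=\Box-\gamma^{jk}\partial_j\partial_k .$$

By (S), $P$ has the symmetry required in (3). By (1), $Pu$ is a quadratic form in $\partial u$.

### Step 1. The initial time

For small $\varepsilon$,

$$|\partial^\beta u(0,x)|\lesssim\varepsilon\langle r\rangle^{-a-|\beta|}\qquad(|\beta|\le89).$$

If $\partial^\beta$ contains at most one time derivative, this is (2). Otherwise we induct on $|\beta|$ and, for fixed $|\beta|$, on the number of time derivatives.

Write $\partial^\beta=\partial^{\beta'}\partial_t^2$ and apply $\partial^{\beta'}$ to (1). This expresses $(\mathrm{Id}-\gamma^{00})\partial^\beta u$ in terms of derivatives that have already been estimated. Each term is either a single derivative of order $|\beta|$, or a product of two derivatives whose orders sum to at least $|\beta|$. Since $\gamma^{00}=O(\varepsilon)$ at $t=0$, the claim follows.

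As $|h|_j\lesssim\sum_{|\beta|\le j}\langle r\rangle^{|\beta|}|\partial^\beta h|$, we obtain

$$
|u|_{88}+\langle r\rangle|\partial u|_{88}\lesssim\varepsilon\langle r\rangle^{-a}\qquad\text{at }t=0. \tag{10}
$$

In particular, $\big\||\partial u(0)|_{88}\big\|\lesssim\varepsilon$.

### Step 2. The bootstrap assumption

Define

$$M(T)=\sup_{[0,T]\times\mathcal E}\langle r\rangle\,\mu^a\,|Q|_{50}.$$

This is continuous in $T$, because $u$ is admissible. By (10), $M(0)\lesssim\varepsilon^2$. We shall prove that, for small $\varepsilon$,

$$
M(T)\le\varepsilon\quad\Longrightarrow\quad M(T)\lesssim\varepsilon^2. \tag{11}
$$

Assume $M(T)\le\varepsilon$. By (10), the Proposition applies to each $u^I/(C\varepsilon)$. For $|\alpha|\le44$ it gives

$$
|\partial Z^\alpha u^I|\lesssim\frac{\varepsilon}{\langle r\rangle\langle r-c_It\rangle},\qquad
|\bar\partial_{c_I}Z^\alpha u^I|\lesssim\frac{\varepsilon}{\langle r\rangle\langle r+c_It\rangle}. \tag{12}
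$$

In particular,

$$
|\partial u|_{44}\lesssim\varepsilon\mu^{-1}\lesssim\varepsilon\langle t\rangle^{-1}. \tag{13}
$$

### Step 3. Surplus decay at low order

We claim that

$$
\langle r\rangle|Q|_{43}\lesssim\varepsilon^2\mu^{-3/2}. \tag{14}
$$

Consider a constant-coefficient form

$$q(\phi,\psi)=q^{jk}\partial_j\phi\,\partial_k\psi\qquad\text{or}\qquad q(\phi,\psi)=q^{jkl}\partial_l\phi\,\partial_j\partial_k\psi.$$

Call it *$c$-null* if its symbol, $q^{jk}\xi_j\xi_k$ or $q^{jkl}\xi_j\xi_k\xi_l$, vanishes on the cone $\xi_0^2=c^2(\xi_1^2+\xi_2^2+\xi_3^2)$. By the Leibniz rule,

$$Zq(\phi,\psi)=q(Z\phi,\psi)+q(\phi,Z\psi)+q'(\phi,\psi),$$

where $q'$ is a form of the same type. If $Z$ is a translation, then $q'=0$. If $Z=\Omega_{ij}$, the symbol of $q'$ is obtained from that of $q$ by applying $\xi_i\partial_{\xi_j}-\xi_j\partial_{\xi_i}$. This field is tangent to the cone, so $q'$ is $c$-null whenever $q$ is.

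Consequently, for $|\alpha|\le43$, $Z^\alpha Q^I$ is a finite sum of terms $q(\phi,\psi)$ with

$$\phi=Z^\beta u^K,\qquad\psi=Z^{\beta'}u^J,\qquad|\beta|+|\beta'|\le43.$$

By (N), the form $q$ is $c_J$-null if $c_J=c_K$. The bounds (12) apply to $\phi$, to $\psi$ and to $\partial\psi$.

*If $c_J\ne c_K$*, the first bound in (12) gives

$$\langle r\rangle|q(\phi,\psi)|\lesssim\frac{\varepsilon^2}{\langle r\rangle\langle r-c_Jt\rangle\langle r-c_Kt\rangle}.$$

*If $c_J=c_K=c$*, put $\xi=(1,-\omega/c)$, which lies on the cone. For every function $h$ we have $\partial_jh=\xi_j\partial_th+O(|\bar\partial_ch|)$. Using this twice gives $\partial_j\partial_kh=\xi_j\xi_k\partial_t^2h+O(|\bar\partial_c\partial h|)$. Substitute these into $q(\phi,\psi)$. The leading term vanishes because $q$ is $c$-null, and every other term contains a factor with a derivative $\bar\partial_c$. So (12) gives

$$\langle r\rangle|q(\phi,\psi)|\lesssim\frac{\varepsilon^2}{\langle r\rangle\langle r-ct\rangle\langle r+ct\rangle}.$$

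In both cases the denominator involves three distinct members of $\mathcal L$. Hence (8) gives (14).

### Step 4. Polynomial growth at high order

Let

$$X(t)=\|\partial u(t)\|_{88},\qquad Y(t)=\big\|\,|\partial u(t)|_{88}\big\|.$$

Thus $X$ involves translations only, while $Y$ also involves rotations. We claim that

$$
Y(t)\lesssim\varepsilon\langle t\rangle^{3/2}. \tag{15}
$$

Let $|\alpha|\le88$. In $PZ^\alpha u=Z^\alpha Q-\gamma^{jk}\partial_j\partial_kZ^\alpha u$, the terms of highest order cancel. What remains is a linear combination of products $(Z^\beta\partial u)(Z^{\beta'}\partial u)$ with $|\beta|,|\beta'|\le88$ and $|\beta|+|\beta'|\le89$. One of $|\beta|,|\beta'|$ is at most $44$. If $Z^\alpha$ contains only translations, so do $Z^\beta$ and $Z^{\beta'}$. So (13) gives

$$
\|P\partial_t^pu\|\lesssim\varepsilon\langle t\rangle^{-1}X\quad(p\le88),\qquad
\|PZ^\alpha u\|\lesssim\varepsilon\langle t\rangle^{-1}Y\quad(|\alpha|\le88).
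$$

In the same way, $\|Q\|_{87}\lesssim\varepsilon X$ and $|\gamma|+|\partial\gamma|\lesssim\varepsilon\langle t\rangle^{-1}$.

By (5), after absorbing the term $\|Q\|_{87}$, we have $X\lesssim\sum_{p\le88}\|\partial\partial_t^pu\|$. The functions $\partial_t^pu$ are admissible, so (4) and (10) give

$$X(t)\lesssim\varepsilon+\varepsilon\int_0^t\langle s\rangle^{-1}X(s)\,ds.$$

By Gronwall's inequality, $X(t)\lesssim\varepsilon\langle t\rangle^{C\varepsilon}$.

The functions $\chi Z^\alpha u$ are also admissible, and

$$P(\chi Z^\alpha u)=\chi PZ^\alpha u+[P,\chi]Z^\alpha u .$$

The commutator is a first-order operator with bounded coefficients, supported in $1\le r\le2$. Hence $\|[P,\chi]Z^\alpha u\|\lesssim X$, where Poincaré's inequality controls $u$ itself. Treating the regions $r\le2$ and $r\ge2$ separately, we also have

$$Y\approx X+\sum_{|\alpha|\le88}\|\partial(\chi Z^\alpha u)\|.$$

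So (4) and (10) give

$$
Y(t)\lesssim\varepsilon+X(t)+\int_0^tX(s)\,ds+\varepsilon\int_0^t\langle s\rangle^{-1}Y(s)\,ds .
$$

The first three terms are $\lesssim\varepsilon\langle t\rangle^{1+C\varepsilon}$. By Gronwall's inequality, $Y(t)\lesssim\varepsilon\langle t\rangle^{1+C'\varepsilon}$. This proves (15) for small $\varepsilon$.

### Step 5. Interpolation

By the Leibniz rule, (6) and (15),

$$
\langle r\rangle|Q|_{85}\lesssim|\partial u|_{43}\cdot\langle r\rangle|\partial u|_{86}\lesssim\varepsilon\langle t\rangle^{3/2}\,|\partial u|_{43}. \tag{16}
$$

If $t\le1$, then (12) gives $|\partial u|_{43}\lesssim\varepsilon\langle r\rangle^{-2}\approx\varepsilon\mu^{-2}$. So (16) directly yields $\langle r\rangle|Q|_{50}\lesssim\varepsilon^2\mu^{-2}$.

For all $t\in[0,T]$, (16), (13) and $\langle t\rangle\lesssim\mu$ give

$$
\langle r\rangle|Q|_{85}\lesssim\varepsilon^2\mu^{1/2}. \tag{17}
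$$

If $t\ge1$, the point $(t,x)$ lies in a cell $[t-1,t]\times\Sigma_n\subset[0,T]\times\mathcal E$. On this cell, $\langle r\rangle$ and $\mu$ vary by bounded factors. Inserting (14) and (17) into (7), we get

$$
\langle r\rangle|Q|_{50}\lesssim\varepsilon^2\big(\mu^{-3/2}\big)^{5/6}\big(\mu^{1/2}\big)^{1/6}=\varepsilon^2\mu^{-7/6}\le\varepsilon^2\mu^{-a}.
$$

This proves (11).

For small $\varepsilon$, continuity now shows that $M(T)\le\varepsilon$ throughout the interval of existence. So (12), (13) and (15) hold there, and the continuation criterion shows that the solution is global. The smallness required of $\varepsilon$ does not depend on the support of the data.

### Step 6. Uniqueness and general data

Let $u$ and $\tilde u$ be smooth solutions of the equation and boundary condition in (1), with $|\partial u|$ uniformly small. Suppose that their data agree for $r\le R$. Put $c_*=2\max_Ic_I$. We claim that $u=\tilde u$ on

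$$\Gamma_R=\{(t,x):\ x\in\mathcal E,\ \ 0\le c_*t\le R-1,\ \ r\le R-c_*t\}.$$

Form $P$ from $u$. Subtracting the two equations gives $|P(\tilde u-u)|\le C|\partial(\tilde u-u)|$ on the compact set $\Gamma_R$, with $C$ depending on both solutions.

Integrate (3), with $\phi=\tilde u-u$, over $\Gamma_R$ up to time $t$. There is no flux through $\partial\mathcal K$. The flux through $r=R-c_*t$ has the favorable sign, because $\gamma$ is small and $c_*$ exceeds every $c_I$. Gronwall's inequality gives $\partial\phi=0$, and hence $\phi=0$. This proves the claim.

Now let $(f,g)$ be any compatible data satisfying (2). For $R\ge2$, the data $(1-\chi(x/R))(f,g)$ have compact support. They are compatible, since they are unchanged near $\partial\mathcal K$. They satisfy (2) with $C\varepsilon$ in place of $\varepsilon$, uniformly in $R$.

By Steps 1–5, these data give global smooth solutions $u_R$ that satisfy (12) uniformly in $R$. By the claim, $u_{R'}=u_R$ on $\Gamma_R$ whenever $R'\ge R$. The sets $\Gamma_R$ exhaust $[0,\infty)\times\mathcal E$, so the $u_R$ define a global smooth solution of (1) that satisfies (12). By the claim again, it is the only smooth solution. ∎
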